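\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathsf M}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Multicorrelation sequences along Hardy sequences and primes]{Structure of multicorrelation sequences along Hardy sequences and primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
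Consider a multicorrelation sequence $\alpha(n)=\int f_0\cdot T^{\fl{q_1(n)}}f_1\cdots T^{\fl{q_m(n)}}f_m\,d\mu$ of a $\Z^\ell$-action, where the $q_i$ are real vector polynomials. We prove that $\alpha$ differs from a uniform limit of Riemann integrable nilsequences by an error that vanishes in density along the integers, along the primes $p_n$, and along $\fl{n^c}$ and $\fl{p_n^c}$ for every non-integer $c>0$. The function $t^c$ can be replaced by any positive Hardy field function of polynomial growth that stays logarithmically away from real polynomials. This strengthens a theorem of Koutsogiannis, Le, Moreira and Richter. The main step is a limit formula in $L^2$ that confirms, for any number of commuting transformations, a conjecture of Frantzikinakis previously known for two.
\end{abstract}

\maketitle

\section{Introduction and main result}

\noindent Furstenberg's proof of Szemer\'edi's theorem \cite{Fu} brought to the fore the \emph{multicorrelation sequences} $\alpha(n)=\int f_0\cdot T^nf_1\cdots T^{mn}f_m\,d\mu$ of a measure preserving transformation $T$. Bergelson, Host and Kra \cite{BHK} discovered that, for ergodic $T$, these sequences are algebraic up to a negligible error: some uniform limit of nilsequences\footnote{Let $G$ be a $k$-step nilpotent Lie group and $\Gamma$ a cocompact lattice in it. The sequences $F(g^nz)$, with $g\in G$, $z\in G/\Gamma$ and $F\in C(G/\Gamma)$, are the \emph{$k$-step nilsequences}.} $\phi$ satisfies
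\begin{equation}\label{eq:null}
\lim_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}|\alpha(n)-\phi(n)|=0.
\end{equation}
Polynomial iterates and non-ergodic systems were treated by Leibman \cite{Lei10,Lei15}. Although \eqref{eq:null} by itself says nothing about sets of density zero, Le \cite{Le} showed that also
\begin{equation}\label{eq:sparse}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N|\alpha(r_n)-\phi(r_n)|=0
\end{equation}
for several sparse sequences $(r_n)$, among them $\fl{n^c}$ and the sequence $(p_n)$ of primes (for the latter see also \cite{TT}).

\medskip

This article concerns commuting transformations. Let $T$ be a measure preserving $\Z^\ell$-action on a probability space $(X,\mathcal B,\mu)$, which we may take to be standard. Given $f_0,\dots,f_m\in L^\infty(\mu)$ and polynomials $q_1,\dots,q_m\colon\R\to\R^\ell$, put
\begin{equation}\label{eq:alpha}
\alpha(n)=\int_Xf_0\cdot T^{\fl{q_1(n)}}f_1\cdots T^{\fl{q_m(n)}}f_m\,d\mu,
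\end{equation}
with integer parts taken in each coordinate. Approximation of $\alpha$ by nilsequences, with an error that is small on average, is due to Frantzikinakis \cite{Fr15} for integer polynomials and to Koutsogiannis \cite{Ko} for real ones. Building on \cite{LMR}, Koutsogiannis, Le, Moreira and Richter controlled the error along the primes as well.

\begin{theorem}[{\cite[Theorem A]{KLMR}}]\label{thm:KLMR}
There is $k=k(\ell,m,d)$, equal to $m$ if $d=1$, such that the following holds. If $\alpha$ is as in \eqref{eq:alpha} with all $q_i$ of degree at most $d$, and if $\epsilon>0$, $r\in\N$ and $s\in\Z$, then some $k$-step nilsequence $\psi$ satisfies both
\begin{equation}\label{eq:eps}
\lim_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}|\alpha(n)-\psi(n)|\le\epsilon
\end{equation}
and, for $r_n=rp_n+s$,
\begin{equation}\label{eq:epssparse}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N|\alpha(r_n)-\psi(r_n)|\le\epsilon.
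\end{equation}
\end{theorem}

Three questions accompany this theorem in \cite{KLMR}. The first asks for \eqref{eq:epssparse} along $\fl{n^c}$ and $\fl{p_n^c}$, and along polynomials in $n$ or $p_n$. The second asks for \eqref{eq:null} when the $q_i$ are integer polynomials. For real polynomials \eqref{eq:null} can fail \cite[Example 7]{KLMR}, and the third question asks whether it is restored by allowing $\phi$ to be a uniform limit of \emph{Riemann integrable nilsequences}. By this we mean sequences $F(g^nz)$, where the orbit $(g^nz)$ is equidistributed in $G/\Gamma$ and $F$ is bounded and continuous almost everywhere, both with respect to Haar measure.

The second question was answered for linear iterates by Leng \cite{Leng}, who also obtained \eqref{eq:sparse} along the primes, and in general by Andreevski and Hern\'andez. We quote the commutative case of their result.

\begin{theorem}[{\cite[Theorem 1.1]{AH}}]\label{thm:AH}
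If the polynomials in \eqref{eq:alpha} have integer coefficients, then \eqref{eq:null} holds for some uniform limit of nilsequences $\phi$.
\end{theorem}

In another direction, Liu \cite{Liu} extended \eqref{eq:eps} to generalized polynomial iterates. On the first question, the strongest result we know is that of Frantzikinakis and Kuca \cite[Theorem 1.6]{FK}. They proved \eqref{eq:sparse} along Hardy sequences and integer polynomials, evaluated at $n$ or at $p_n$, for the double correlations $\int f_0\cdot T_1^nf_1\cdot T_2^nf_2\,d\mu$. The extension to more transformations is their Conjecture 3.

\medskip

We treat every sequence \eqref{eq:alpha} along non-polynomial Hardy sequences. Recall that a \emph{Hardy field} is a field of germs at $+\infty$ of real functions that is closed under differentiation. Call a function $a$ \emph{admissible} if its germ lies in a Hardy field, $0<a(t)\le t^C$ for some $C$ and all large $t$, and
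\begin{equation}\label{eq:away}
\lim_{t\to\infty}\frac{|a(t)-q(t)|}{\log t}=\infty\qquad\text{for every }q\in\R[t].
\end{equation}
Examples are $t^c$ for non-integer $c>0$, $t^2\log t$, and $t^3+(\log t)^2$. In all averages we ignore the finitely many terms that may be undefined.

\begin{Maintheorem}\label{thm:main}
Let $\alpha$ be as in \eqref{eq:alpha}, with all $q_i$ of degree at most $d$.
\begin{enumerate}[(i)]
\item There is a uniform limit of Riemann integrable nilsequences $\phi$ that satisfies \eqref{eq:null}, and satisfies \eqref{eq:sparse} for each of
\begin{equation}\label{eq:rn}
r_n=rp_n+s,\qquad r_n=\fl{a(n)},\qquad r_n=\fl{a(p_n)},
\end{equation}
for all $r\in\N$, $s\in\Z$ and all admissible $a$. If the $q_i$ map $\Z$ into $\Z^\ell$, then $\phi$ can be taken to be a uniform limit of nilsequences.
\item Let $k$ be as in Theorem \ref{thm:KLMR}. For any $\epsilon>0$, $r\in\N$ and $s\in\Z$ there is a $k$-step nilsequence $\psi$ that satisfies \eqref{eq:eps}, and satisfies \eqref{eq:epssparse} for the three sequences \eqref{eq:rn} and all admissible $a$.
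\end{enumerate}
\end{Maintheorem}

This settles the cases of \cite[Question 1]{KLMR} and \cite[Conjecture 3]{FK} that concern non-integer powers, and it answers \cite[Question 3]{KLMR}. The last of these is a short deduction from Theorem \ref{thm:AH}. The substance lies in the sparse sequences, for which we prove the following limit formula.

\begin{Maintheorem}\label{thm:limit}
Let $P_1,\dots,P_m\colon\Z\to\Z^\ell$ be polynomials, let $v(n)=T^{P_1(n)}f_1\cdots T^{P_m(n)}f_m$, and let $a$ be admissible. Then, in $L^2(\mu)$,
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^Nv(\fl{a(n)})=\lim_{N\to\infty}\frac1N\sum_{n=1}^Nv(\fl{a(p_n)})=\lim_{N\to\infty}\frac1N\sum_{n=1}^Nv(n).
\]
\end{Maintheorem}

For $v(n)=T_1^nf_1\cdots T_m^nf_m$ and $a(t)=t^c$, the equality of the outer limits was conjectured by Frantzikinakis (\cite[Problem 5]{Fr10}, \cite[Problem 29]{Fr16}). For general commuting transformations and $c>1$ it was known only up to $m=2$, by work of Daskalakis \cite{Da} when $c<23/22$ and, for weak limits, by \cite[Theorem 1.1]{FK}.

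The proof uses no characteristic factors. We interpolate $v$ to a function of a real variable and record $a(n)$ together with its finite differences, so that shifting $n$ acts on these data by a unipotent matrix. Bergelson's PET induction \cite{Be} then transfers the problem to a Hilbert space built from the limits in Walsh's theorem \cite{Wa}. There the Mautner phenomenon \cite{Ma} turns invariance under the matrix into invariance under translations. A related invariance property, for polynomial flows in continuous time, was found by Austin \cite{Au}. Theorem \ref{thm:AH} is used only for part (i) of Theorem \ref{thm:main}.

\begin{remark}
Combined with the polynomial Szemer\'edi theorem \cite{BL} and Furstenberg's correspondence principle, Theorem \ref{thm:limit} has the following consequence. If all $P_i(0)=0$ and $c>0$ is not an integer, then every subset of $\Z^\ell$ of positive upper Banach density contains $x,\,x+P_1(\fl{p^c}),\dots,x+P_m(\fl{p^c})$ for some $x$ and some prime $p$.
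\end{remark}

\begin{remark}
Rotations show that Theorem \ref{thm:limit} fails for $a(t)=t^2$ and for $a(t)=\log t$. Theorem \ref{thm:main} may well hold along polynomials of degree at least two, as it does for the double correlations of \cite{FK}, but we do not prove this; see Example \ref{ex} and Section \ref{sec:open}.
\end{remark}

\section{Proof of main result}

We first fix some terminology. We write $e(t)=e^{2\pi it}$, and $\E$ denotes the average over a finite set. A bounded map $u$ from $\N$, $\Z^D$ or $\R^D$ to a Hilbert space has \emph{mean} $\M(u)$ if its averages over cubes tend to $\M(u)$ as the side length grows, uniformly in the position of the cube. The averages along any F{\o}lner sequence then have the same limit.

A \emph{polynomial product} on $\Z^D$ is a map
\[
v\colon\Z^D\to L^2(\mu),\qquad v(z)=T^{P_1(z)}f_1\cdots T^{P_m(z)}f_m,
\]
where $T$ is a measure preserving action of some $\Z^\ell$ on some probability space, the $f_i$ are bounded, and the \emph{iterates} $P_i\colon\Z^D\to\Z^\ell$ are polynomials, possibly constant. By \cite[Theorem 5.1]{Wa}, the averages of $v$ along every F{\o}lner sequence in $\Z^D$ converge in norm. Interlacing F{\o}lner sequences, we see that \emph{every polynomial product has a mean}.

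For a bounded map $u$ on $\Z^D$ and $\kappa\in C_c^\infty(\R^D)$, define
\[
u^\kappa(x)=\sum_{z\in\Z^D}\kappa(x-z)u(z),\qquad x\in\R^D.
\]
This map is bounded and Lipschitz, and $\M(u^\kappa)=\M(u)\int\kappa$ whenever $u$ has a mean. Expanding an inner product gives the finite sum
\begin{equation}\label{eq:inner}
\langle u_1^{\kappa'}(x),u_2^{\kappa''}(x)\rangle=\sum_{b\in\Z^D}B_b^{\kappa_b}(x),
\end{equation}
where $B_b(z)=\langle u_1(z+b),u_2(z)\rangle$ and $\kappa_b(x)=\kappa'(x-b)\overline{\kappa''(x)}$.

We use PET induction with weights. Suppose each variable is given a non-negative integer weight. The \emph{weight} of a monomial is the sum of the weights of its variables, counted with multiplicity. The weight of a vector polynomial is the largest weight of its terms (zero for the zero polynomial), and its \emph{leading form} is the sum of the terms of that weight. The \emph{type} of a family $P_1,\dots,P_m$, or of a polynomial product with these iterates, is the sequence $(n_1,n_2,\dots)$ in which $n_j$ counts the distinct leading forms of weight $j\ge1$. Types are well ordered by comparing them at the last place where they differ.

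\begin{lemma}\label{lem:pet}
Suppose $P_1,\dots,P_m$ have positive weight, and $P_1$ has the least. Let $\tilde P_1,\dots,\tilde P_{m'}$ be polynomials, possibly in more variables and with values in a larger lattice, each with the same leading form as some $P_i$. Then $(\tilde P_j-P_1)_j$ has smaller type than $(P_i)_i$.
\end{lemma}

\begin{proof}
Let $P_1$ have weight $j_0$ and leading form $L_1$. Every leading form of weight greater than $j_0$ in the new family occurs in the old one. Those of weight $j_0$ are of the form $L-L_1$, where $L\ne L_1$ is an old leading form of weight $j_0$. So $n_{j_0}$ decreases and no later entry increases.
\end{proof}

Fix $K\in\N$ and define the unipotent map
\[
U(x_0,\dots,x_K)=(x_0+x_1,\ \dots,\ x_{K-1}+x_K,\ x_K)
\]
on $\R^{K+1}$. For a signed measure $\nu$, let $\|\nu\|_*$ be the supremum of $|\int F\,d\nu|$ over all $1$-Lipschitz functions $F$ bounded by $1$. Our first goal is the following statement, in which Hardy fields play no role.

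\begin{theorem}\label{thm:rigid}
Let $\nu_N$ be probability measures on $\R^{K+1}$, and let $\nu_N'$ be the distribution of $x_K$ under $\nu_N$. Suppose that, as $N\to\infty$,
\begin{equation}\label{eq:hyp}
\|U_*\nu_N-\nu_N\|_*\to0\qquad\text{and}\qquad\|\nu_N'*\delta_t-\nu_N'\|_*\to0\quad\text{for every }t\in\R.
\end{equation}
Then $\int v^\kappa\,d\nu_N\to\M(v^\kappa)$ in norm, for every polynomial product $v$ on $\Z^{K+1}$ and every $\kappa\in C_c^\infty(\R^{K+1})$.
\end{theorem}

The proof needs two lemmas. In both, the variable $z_j$ has weight $K+1-j$, and $v$ is a polynomial product on $\Z^{K+1}$ with non-constant iterates $P_1,\dots,P_m$, of which $P_1$ has the least weight. Let $\mathcal G$ be the group of maps $z\mapsto U^hz+b$ with $h\in\Z$ and $b\in\Z^{K+1}$. Put $E=\R^K\times\{0\}$, and for $Y\in\N$ put $E_Y=\{0,\dots,Y-1\}^K\times\{0\}$ and
\[
v_Y(z)=\E_{y\in E_Y}v(z+y),\qquad v_\infty(z)=\lim_{Y\to\infty}v_Y(z).
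\]
By Walsh's theorem the limit exists and depends only on $z_K$. The average of $v_Y$ over a cube is a convex combination of averages of $v$ over translates of that cube, so $v_\infty$ has mean $\M(v)$.

The first lemma says that inner products lower the type, even when they involve the limit $v_\infty$. This is akin to the role played by reducible functions in \cite{Wa}.

\begin{lemma}\label{lem:gram}
\begin{enumerate}[(a)]
\item If $u_1,u_2\in\{v,v_\infty\}$ and $\sigma_1,\sigma_2\in\mathcal G$, then there is a polynomial product $v'$ of smaller type than $v$, over some space $(X',\mu')$, such that $\langle u_1(\sigma_1z),u_2(\sigma_2z)\rangle=\int v'(z)\,d\mu'$ for all $z$.
\item $\M(\|v_Y-v_\infty\|^2)\to0$ as $Y\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\epsilon_j=0$ if $u_j=v$, and $\epsilon_j=1$ otherwise. With $y=(y_1,y_2)$, the inner product equals
\begin{equation}\label{eq:gram}
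\lim_{Y\to\infty}\E_{y\in E_Y^2}\int\prod_{i=1}^mT^{P_i(\sigma_1z+\epsilon_1y_1)}f_i\cdot T^{P_i(\sigma_2z+\epsilon_2y_2)}\overline{f_i}\,d\mu.
\end{equation}
We absorb $y$, regarded as a point of $\Z^{2K}$, into the system. Let $\Sigma$ be the group of polynomials $\gamma\colon\Z^{2K}\to\Z^\ell$ whose ordinary degree is at most $\max_i\deg P_i$. It is free abelian of finite rank and contains $\Z^\ell$ as the constants. It acts on the commutative $C^*$-algebra of bounded maps $F\colon\Z^{2K}\to L^\infty(\mu)$ by $(\gamma F)(y)=T^{\gamma(y)}F(y)$. This action preserves the state
\[
F\mapsto\lim_Y\E_{y\in E_Y^2}\int F(y)\,d\mu,
\]
where the limit is taken along a fixed non-principal ultrafilter. The constant maps $f_i$ generate a separable invariant unital $C^*$-subalgebra. Its Gelfand representation provides a measure preserving $\Sigma$-action $T'$ on a probability space $(X',\mu')$, with bounded functions $f_i'$ corresponding to the $f_i$.

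Let $\tilde P_{i,j}(z)\in\Sigma$ be the polynomial $y\mapsto P_i(\sigma_jz+\epsilon_jy_j)$. By the invariance of $\mu'$, the expression \eqref{eq:gram} equals
\[
\int\prod_{i=1}^m(T')^{\tilde P_{i,1}(z)-P_1(z)}f_i'\cdot(T')^{\tilde P_{i,2}(z)-P_1(z)}\overline{f_i'}\,d\mu'.
\]
As a polynomial in $z$, each coordinate of $\sigma_jz+\epsilon_jy_j$ is the corresponding coordinate of $z$ plus terms of smaller weight. Hence $\tilde P_{i,j}\colon\Z^{K+1}\to\Sigma$ is a polynomial with the same leading form as $P_i$, and Lemma \ref{lem:pet} applies.

(b) The mean in question exists by (a). By Walsh's theorem, the function $(z,y_1,y_2)\mapsto\langle v(z+y_1),v(z+y_2)\rangle$ on $\Z^{3K+1}$ has a mean $c$. So, given $\epsilon>0$, there is $Y_0$ such that $|\E_{z\in Q}\langle v_Y(z),v_{Y'}(z)\rangle-c|\le\epsilon$ for all $Y,Y'\ge Y_0$ and all cubes $Q$ of side at least $Y_0$. Expanding the square gives $\E_{z\in Q}\|v_Y(z)-v_{Y'}(z)\|^2\le4\epsilon$. Now let $Y'\to\infty$, and then let $Q$ grow.
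\end{proof}

Given $\kappa\in C_c^\infty(\R^{K+1})$, put
\[
\tilde\kappa(x)=\int_{[0,1]^K}\kappa\big(x+(y,0)\big)\,dy,\qquad V=v^\kappa,\qquad V_\infty=(v_\infty)^{\tilde\kappa}.
\]
The sum of $\tilde\kappa(x-z)$ over $z_0,\dots,z_{K-1}$ is $\int_{\R^K}\kappa(y,x_K-z_K)\,dy$. Therefore $V_\infty$ depends only on $x_K$. Also $\M(V_\infty)=\M(V)$, since $\int\tilde\kappa=\int\kappa$.

Let $\mathcal V$ be the linear span of the maps $(u\circ\sigma)^{\kappa'}$ with $u\in\{v,v_\infty\}$, $\sigma\in\mathcal G$ and $\kappa'\in C_c^\infty(\R^{K+1})$. This space is invariant under real translations, which only change $\kappa'$. It is invariant under composition with $U$, because $u^{\kappa'}\circ U=(u\circ U)^{\kappa'\circ U}$ for any $u$. From \eqref{eq:inner} and Lemma \ref{lem:gram}(a) we obtain:
\begin{itemize}
\item[($\ast$)] If $F_1,F_2\in\mathcal V$, then $x\mapsto\langle F_1(x),F_2(x)\rangle$ is a finite sum of functions $\int(v')^{\kappa'}(x)\,d\mu'$, where each $v'$ is a polynomial product of smaller type than $v$. In particular it has a mean.
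\end{itemize}

\begin{lemma}\label{lem:mautner}
The maps $D_H=\E_{0\le h<H}V\circ U^h-V_\infty$ satisfy $\M(\|D_H\|^2)\to0$ as $H\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hilbert space obtained from $\mathcal V$ and the form $\M(\langle F_1,F_2\rangle)$ by factoring out null vectors and completing. Translations and $U$ take F{\o}lner sequences to F{\o}lner sequences, so $\tau_yF=F(\cdot+y)$ and $SF=F\circ U$ define unitary operators on $\mathcal H$. They satisfy $S\tau_{Uy}=\tau_yS$. The representation $\tau$ of $\R^{K+1}$ is strongly continuous because the elements of $\mathcal V$ are Lipschitz.

Let $\Phi\in\mathcal H$ satisfy $S\Phi=\Phi$. By Bochner's theorem, $\langle\tau_y\Phi,\Phi\rangle_{\mathcal H}=\int e(\xi\cdot y)\,d\lambda(\xi)$ for a finite measure $\lambda$ on $\R^{K+1}$. The left side is unchanged when $y$ is replaced by $Uy$, so $\lambda$ is invariant under the transpose $U^{\mathsf T}$. Each orbit of $U^{\mathsf T}$ is a polynomial sequence, and hence is constant or tends to infinity. By Poincar\'e recurrence, $\lambda$-almost every $\xi$ is therefore fixed by $U^{\mathsf T}$, that is, orthogonal to $(U-\mathrm{Id})\R^{K+1}=E$. It follows that $\tau_y\Phi=\Phi$ for every $y\in E$.

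The average of $\tau_yV$ over $y\in[0,Y]^K\times\{0\}$ is $(v_Y)^{\tilde\kappa}$. Hence, for every $Y\in\N$, the Cauchy--Schwarz inequality gives
\[
|\langle V-V_\infty,\Phi\rangle_{\mathcal H}|=|\langle(v_Y-v_\infty)^{\tilde\kappa},\Phi\rangle_{\mathcal H}|\le C_\kappa\,\M(\|v_Y-v_\infty\|^2)^{1/2}\,\|\Phi\|_{\mathcal H}.
\]
By Lemma \ref{lem:gram}(b), $V-V_\infty$ is orthogonal to every $S$-invariant vector. Since $SV_\infty=V_\infty$, we have $D_H=\E_{0\le h<H}S^h(V-V_\infty)$, and the mean ergodic theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
If $F$ is a bounded Lipschitz map into a Hilbert space, pairing with unit vectors shows that $\|\int F\,d\nu\|\le C_F\|\nu\|_*$. So the first condition in \eqref{eq:hyp} gives
\begin{equation}\label{eq:c1}
\int(F\circ U^h-F)\,d\nu_N\to0\qquad\text{for every }h\in\N.
\end{equation}
The second condition, averaged over $t$ in a long interval, gives
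\begin{equation}\label{eq:c2}
\int F\,d\nu_N\to\M(F)\qquad\text{if $F$ depends only on $x_K$ and has a mean.}
\end{equation}

We induct on the type of $v$, treating all systems at once. If the type is zero, then $v$ is constant and $v^\kappa$ is $\Z^{K+1}$-periodic. It then suffices to show that every weak limit $\nu$ of the projections of the $\nu_N$ to $\T^{K+1}$ is Haar measure. By \eqref{eq:c1} and \eqref{eq:c2}, $\nu$ is $U$-invariant and its last marginal is Lebesgue measure. Let $\xi\in\Z^{K+1}$ have $\xi_j\ne0$ for some $j<K$. For $\nu$-almost every $x$, the polynomial $h\mapsto\xi\cdot U^hx$ is non-constant and its leading coefficient, a non-zero rational multiple of $x_K$, is irrational. By Weyl's theorem,
\[
\int e(\xi\cdot x)\,d\nu=\lim_{H\to\infty}\int\E_{0\le h<H}e(\xi\cdot U^hx)\,d\nu=0.
\]
Thus $\nu$ is Haar measure.

Suppose the type is non-zero. Multiplication by a bounded function is a bounded operator on $L^2(\mu)$, so we may discard the factors of $v$ with constant iterates. Fix $H$. Since $D_H\in\mathcal V$, property ($\ast$) and the induction hypothesis give $\int\|D_H\|^2\,d\nu_N\to\M(\|D_H\|^2)$. Applying \eqref{eq:c1} to $V$ and \eqref{eq:c2} to $V_\infty$, we get
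\[
\limsup_{N\to\infty}\Big\|\int V\,d\nu_N-\M(V)\Big\|=\limsup_{N\to\infty}\Big\|\int D_H\,d\nu_N\Big\|\le\M(\|D_H\|^2)^{1/2}.
\]
By Lemma \ref{lem:mautner}, the right side tends to $0$ as $H\to\infty$.
\end{proof}

We now attach to an admissible function a sequence of measures satisfying \eqref{eq:hyp}. The next lemma collects the standard facts about its derivatives that we need.

\begin{lemma}\label{lem:hardy}
If $a$ is admissible, there is $K\in\N$ such that $g=a^{(K+1)}$ eventually has constant sign, $|g|$ is eventually decreasing, and for large $t$
\[
|g(t)|\le t^{-3(K+1)/4},\qquad t^{K+1}|g(t)|\to\infty,\qquad|g(t)|=O(|g(3t)|).
\]
\end{lemma}

\begin{proof}
We may enlarge the Hardy field to contain the real constants, $\log t$ and all real powers of $t$ (see \cite{Bo}). Each of its elements is eventually monotone, and so has a limit in $[-\infty,\infty]$. Choose a non-integer $C>0$ with $a(t)=O(t^C)$. L'H\^opital's rule gives $a^{(j)}(t)=O(t^{C-j})$ for all $j$, so the first bound holds once $K+1>4C$. If $t^{K+1}|g(t)|$ had a finite limit, then $K+1$ integrations would give $a(t)=q(t)+O(\log t)$ for a polynomial $q$, contrary to \eqref{eq:away}. Thus $g$ is eventually non-zero and tends monotonically to $0$, and $\log|g(t)|/\log t$ is bounded. By L'H\^opital's rule again, $tg'(t)/g(t)$ is bounded, which gives the last assertion.
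\end{proof}

\begin{lemma}\label{lem:integers}
If $a$ is admissible, $v$ is a polynomial product on $\Z$ and $\kappa\in C_c^\infty(\R)$, then $\E_{n\le N}v^\kappa(a(n))\to\M(v)\int\kappa$.
\end{lemma}

\begin{proof}
By dyadic decomposition it suffices to treat the averages over $N<n\le2N$, where $N\to\infty$ along an arbitrary sequence of real numbers. With $K$ and $g$ as in Lemma \ref{lem:hardy}, put
\[
\delta=|g(N)|,\qquad R=N^{K+1}\delta,\qquad L=\big\lceil NR^{-2/(2K+1)}\big\rceil.
\]
We have $R\to\infty$ and $R\le N^{(K+1)/4}$. Hence $L\sim NR^{-2/(2K+1)}$, and
\begin{equation}\label{eq:scales}
L/N\to0,\qquad L^{K+1}\delta\sim R^{-1/(2K+1)}\to0,\qquad NL^K\delta\sim R^{1/(2K+1)}\to\infty.
\end{equation}
Write $\Delta f(t)=f(t+L)-f(t)$ and $x(t)=(a(t),\Delta a(t),\dots,\Delta^Ka(t))$. Let $\nu_N$ be the distribution of $x(n)$ for a uniformly random integer $n\in(N,2N]$. We verify \eqref{eq:hyp}.

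The points $Ux(n)$ and $x(n+L)$ differ only in the last coordinate, and there by $|\Delta^{K+1}a(n)|\le L^{K+1}\delta$. Thus $\|U_*\nu_N-\nu_N\|_*\le L^{K+1}\delta+O(L/N)\to0$.

On $[N,2N]$ the derivative
\[
x_K'(t)=\int_{[0,L]^K}g(t+t_1+\dots+t_K)\,dt_1\cdots dt_K
\]
is monotone, has constant sign, and is comparable to $L^K\delta$ in absolute value. As $L^K\delta\to0$, the measure $\nu_N'$ is within $o(1)$, in the norm $\|\cdot\|_*$, of the distribution of $x_K(t)$ for a uniformly random real $t\in[N,2N]$. That distribution has a density which is supported on an interval, is monotone there, and is bounded by $O(1/(NL^K\delta))$. The $L^1$ distance between this density and its translate by $t_0$ is therefore $O(|t_0|/(NL^K\delta))$, which tends to $0$ by \eqref{eq:scales}.

So \eqref{eq:hyp} holds. Choose $\theta\in C_c^\infty(\R)$ whose integer translates sum to $1$. The lemma follows from Theorem \ref{thm:rigid}, applied to $z\mapsto v(z_0)$ and the function $\kappa(x_0)\theta(x_1)\cdots\theta(x_K)$.
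\end{proof}

To pass to the primes we follow the comparison method of Frantzikinakis, Host and Kra \cite{FHK}, in the short interval form introduced by Koutsogiannis and Tsinas \cite{KT}. Our iterates are polynomials in $\fl{a(n)}$, so we prove the required estimate. For a finite interval $I\subset\Z$ and $\chi\colon\Z\to\C$ supported in $I$, write $\chi_h(n)=\chi(n+h)\overline{\chi(n)}$ and define
\[
\|\chi\|_{U^1(I)}=|\E_{n\in I}\chi(n)|,\qquad\|\chi\|_{U^{s+1}(I)}^{2^{s+1}}=\frac1{|I|}\sum_{h\in\Z}\|\chi_h\|_{U^s(I)}^{2^s}.
\]
These are the usual Gowers norms, up to factors bounded above and below in terms of $s$. Expanding the square and using H\"older's inequality gives the following implication, for any sequence $u$ in a Hilbert space:
\begin{equation}\label{eq:vdc}
\begin{aligned}
&\text{if }\ \big|\E_{n\in I}\chi_h(n)\langle u(n+h),u(n)\rangle\big|\le C\|\chi_h\|_{U^s(I)}\ \text{ for all }h,\\
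&\text{then }\ \big\|\E_{n\in I}\chi(n)u(n)\big\|\le\sqrt{2C}\,\|\chi\|_{U^{s+1}(I)}.
\end{aligned}
\end{equation}
A subset of $C_c^\infty(\R^D)$ is \emph{bounded} if its members are supported in a common compact set and their derivatives of each order are uniformly bounded.

\begin{lemma}\label{lem:gowers}
Let $v(z,y)$ be a polynomial product on $\Z^D\times\Z^{D'}$, let $d_1,\dots,d_D\in\N$, and let $\mathcal K\subset C_c^\infty(\R^D)$ be bounded. There are $s$ and $C$ such that
\[
\big\|\E_{n\in I}\chi(n)\,v(\cdot,y)^\kappa(Q(n))\big\|\le C\|\chi\|_{U^s(I)}
\]
for all $I$ and $\chi$ as above, all $y\in\Z^{D'}$ and $\kappa\in\mathcal K$, and all tuples $Q=(Q_1,\dots,Q_D)$ of real polynomials with $\deg Q_j\le d_j$.
\end{lemma}

\begin{proof}
Give $z_j$ weight $d_j$ and give the variables $y$ weight $0$. We induct on the type of $v$, treating all choices of the other data at once.

If the type is zero, then $v$ does not depend on $z$, and Poisson summation gives $v(\cdot,y)^\kappa(x)=v(0,y)\sum_{\xi\in\Z^D}\hat\kappa(\xi)e(\xi\cdot x)$. The sum $\sum_\xi|\hat\kappa(\xi)|$ is bounded on $\mathcal K$. Repeated use of \eqref{eq:vdc} shows that $|\E_{n\in I}\chi(n)e(\xi\cdot Q(n))|\le2\|\chi\|_{U^s(I)}$ for $s=1+\max_jd_j$, which settles this case.

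Otherwise, we may discard the factors whose iterates have weight zero, since they are uniformly bounded and independent of $z$. Put $u(n)=v(\cdot,y)^\kappa(Q(n))$ and $Q^h(n)=Q(n+h)-Q(n)$. Then
\begin{equation}\label{eq:double}
\langle u(n+h),u(n)\rangle=\sum_{z,z'\in\Z^D}\kappa'\big(Q(n)-z,\,Q^h(n)-z'\big)\,\langle v(z+z',y),v(z,y)\rangle,
\end{equation}
where $\kappa'(x,x')=\kappa(x+x')\overline{\kappa(x)}$. Give $z_j'$ weight $d_j-1$, and note that $\deg Q_j^h\le d_j-1$. Each $P_i(z+z',y)$ has the same leading form as $P_i(z,y)$. By Lemma \ref{lem:pet} and the invariance of $\mu$, the inner product on the right of \eqref{eq:double} is the integral of a polynomial product $v'(z,z',y)$ of smaller type, which depends on neither $h$ nor $Q$.

If $d_j=1$, then $Q^h_j$ is constant in $n$, so for each $h$ only $O_{\mathcal K}(1)$ values of $z_j'$ contribute to \eqref{eq:double}. We fix these values and count the corresponding variables among those of weight zero. The functions obtained from $\kappa'$ by freezing the matching arguments form a bounded set. Applying the induction hypothesis to $v'$ and summing over the fixed values, we obtain the premise of \eqref{eq:vdc}, with $s$ and $C$ depending only on $v$, $\mathcal K$ and the $d_j$. The lemma follows.
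\end{proof}

Let $\Lambda$ be the von Mangoldt function. For $w\in\N$, let $W$ be the product of the primes up to $w$, and put $\Lambda_w(n)=\frac W{\varphi(W)}1_{(n,W)=1}$. Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite[Theorem 1.5]{MSTT} proved that, for every $s$,
\begin{equation}\label{eq:mstt}
\lim_{w\to\infty}\limsup_{t\to\infty}\|(\Lambda-\Lambda_w)1_{I_t}\|_{U^s(I_t)}=0,\qquad\text{where }I_t=(t,t+t^{2/3}]\cap\Z.
\end{equation}

\begin{lemma}\label{lem:primes}
Let $a$ be admissible or affine, let $v$ be a polynomial product on $\Z$, and let $\kappa\in C_c^\infty(\R)$. Then, with $p$ ranging over the primes,
\[
\lim_{w\to\infty}\limsup_{N\to\infty}\big\|\E_{p\le N}v^\kappa(a(p))-\E_{n\le N}\Lambda_w(n)v^\kappa(a(n))\big\|=0.
\]
\end{lemma}

\begin{proof}
By the prime number theorem, the first average differs by $o(1)$ from $\E_{n\le N}\Lambda(n)v^\kappa(a(n))$. Take $K$ from Lemma \ref{lem:hardy}, or $K=1$ if $a$ is affine. On $I_t$, the function $a$ differs from its Taylor polynomial of degree $K$ at $t$ by $O(t^{-(K+1)/12})$. The map $v^\kappa$ is Lipschitz and $\Lambda-\Lambda_w=O_w(\log t)$ on $I_t$. So Lemma \ref{lem:gowers}, with $D=1$ and $D'=0$, gives
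\[
\big\|\E_{n\in I_t}(\Lambda-\Lambda_w)(n)v^\kappa(a(n))\big\|\le C\|(\Lambda-\Lambda_w)1_{I_t}\|_{U^s(I_t)}+O_w(t^{-1/6}\log t),
\]
with $s$ and $C$ independent of $t$ and $w$. Now split $(1,N]$ into consecutive intervals of the form $I_t$ and a remainder of length at most $N^{2/3}$, and apply \eqref{eq:mstt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
For fixed $W$ and $j$, the function $t\mapsto a(Wt+j)$ is admissible. Applying Lemma \ref{lem:integers} on each residue class $j$ coprime to $W$, we find that $\E_{n\le N}\Lambda_w(n)v^\kappa(a(n))\to\M(v)\int\kappa$ for every $w$. Together with Lemmas \ref{lem:integers} and \ref{lem:primes}, this shows that both $t_n=a(n)$ and $t_n=a(p_n)$ satisfy
\begin{equation}\label{eq:smooth}
\lim_{N\to\infty}\E_{n\le N}v^\kappa(t_n)=\M(v)\int\kappa
\end{equation}
for all polynomial products $v$ on $\Z$ and all $\kappa\in C_c^\infty(\R)$.

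Given $\epsilon>0$, choose $\kappa,\rho\in C_c^\infty(\R)$ with $|1_{[0,1)}-\kappa|\le\rho$ and $\int\rho\le\epsilon$. With $C=\sup_n\|v(n)\|$ we have
\[
\|v(\fl t)-v^\kappa(t)\|\le C\sum_{z\in\Z}\rho(t-z).
\]
Apply \eqref{eq:smooth} to $v$ and $\kappa$, and also to the constant product $1$ and $\rho$. This gives $\limsup_N\|\E_{n\le N}v(\fl{t_n})-\M(v)\|\le2C\epsilon$.
\end{proof}

It remains to deal with the integer parts in \eqref{eq:alpha}. We use the suspension flow of \cite{Ko,KLMR}, but apply it to finitely many translates of the polynomials, which yields an identity in place of an approximation. Put $J=m\ell$ and regard $q=(q_1,\dots,q_m)$ as a polynomial with values in $\R^J$ and coordinates $q^{(1)},\dots,q^{(J)}$. With $\{\cdot\}$ denoting the fractional part, the sets
\[
A_\eta=\big\{n\in\N:\{q(n)\}\in\eta+[0,\tfrac12)^J\big\},\qquad\eta\in\{0,\tfrac12\}^J,
\]
form a partition of $\N$.

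\begin{lemma}\label{lem:pieces}
Every sequence \eqref{eq:alpha} can be written as $\alpha=\sum_\eta1_{A_\eta}\beta_\eta$, where each $\beta_\eta$ is of the form \eqref{eq:alpha} for another system and for polynomials with integer coefficients.
\end{lemma}

\begin{proof}
Equip $X\times([0,1)^\ell)^m$ with the product of $\mu$ and Lebesgue measure. For $t\in\R^\ell$, let $S_i^t$ act on $(x,b_1,\dots,b_m)$ by replacing $x$ with $T^{\fl{b_i+t}}x$ and $b_i$ with $\{b_i+t\}$. These are commuting measure preserving $\R^\ell$-actions. Put $F_0(x,b)=2^Jf_0(x)1_{[0,1/2)^J}(b)$ and $F_i(x,b)=f_i(x)$ for $i\ge1$. Writing $\eta=(\eta_1,\dots,\eta_m)$ with $\eta_i\in\R^\ell$, define
\[
\beta_\eta(n)=\int F_0\prod_{i=1}^mS_i^{q_i(n)-\eta_i}F_i=2^J\int_{[0,1/2)^J}\int_Xf_0\prod_{i=1}^mT^{\fl{q_i(n)-\eta_i+b_i}}f_i\,d\mu\,db.
\]
If $n\in A_\eta$ and $b\in[0,\frac12)^J$, then $\fl{q(n)-\eta+b}=\fl{q(n)}$. So $\beta_\eta=\alpha$ on $A_\eta$. Finally, if $q_i(n)-\eta_i=\sum_hc_{i,h}n^h$, then $S_i^{q_i(n)-\eta_i}=\prod_h(S_i^{c_{i,h}})^{n^h}$. The transformations $S_i^{c_{i,h}}$ commute, so $\beta_\eta$ has the required form.
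\end{proof}

The last step, from a limit formula to a decomposition, follows the proof of \cite[Theorem 1.6]{FK}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal A\subset\ell^\infty(\N)$ be the closed linear span of the integrals of polynomial products on $\Z$. Passing to product systems shows that $\mathcal A$ is a unital algebra closed under conjugation, and so it is closed under absolute values. Every nilsequence is a uniform limit of multicorrelation sequences with linear iterates \cite[Proposition 2.4]{Fr15}, and hence lies in $\mathcal A$. By Theorem \ref{thm:limit}, every $\beta\in\mathcal A$ and every admissible $a$ satisfy
\begin{equation}\label{eq:same}
\lim_{N\to\infty}\E_{n\le N}\beta(\fl{a(n)})=\lim_{N\to\infty}\E_{n\le N}\beta(\fl{a(p_n)})=\M(\beta).
\end{equation}
We also recall that $e(q^{(j)}(n))$ is a nilsequence, and that by Weyl's theorem $q^{(j)}(n)\bmod1$ is either periodic or well distributed in $\T$.

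(i) By Theorem \ref{thm:AH}, there are uniform limits of nilsequences $\phi_\eta$ with $\M(|\beta_\eta-\phi_\eta|)=0$. Put
\[
\phi=\sum_\eta1_{A_\eta}\phi_\eta,\qquad\rho=\sum_\eta|\beta_\eta-\phi_\eta|.
\]
Then $|\alpha-\phi|\le\rho$, $\rho\in\mathcal A$ and $\M(\rho)=0$. This proves \eqref{eq:null}. By \eqref{eq:same}, it also proves \eqref{eq:sparse} along $\fl{a(n)}$ and $\fl{a(p_n)}$.

Next apply Lemma \ref{lem:primes} with $a(t)=rt+s$ and with $\kappa$ supported in $(-1,1)$ and equal to $1$ at $0$, so that $v^\kappa=v$ on $\Z$. Since $\Lambda_w\ge0$ has mean $1$, the conclusion passes to all of $\mathcal A$. In particular,
\[
\lim_{w\to\infty}\limsup_{N\to\infty}\big|\E_{p\le N}\rho(rp+s)-\E_{n\le N}\Lambda_w(n)\rho(rn+s)\big|=0.
\]
For fixed $w$ the second average tends to $0$, because $\Lambda_w$ is bounded, $\rho\ge0$ and $\M(\rho)=0$. This proves \eqref{eq:sparse} along $rp_n+s$.

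If the $q_i$ map $\Z$ into $\Z^\ell$, then $A_0=\N$ and $\phi=\phi_0$. In general, $\phi$ is a uniform limit of sequences $\sum_\eta1_{A_\eta}\psi_\eta$ in which the $\psi_\eta$ are nilsequences, and we check that these are Riemann integrable nilsequences. An orbit closure in a nilsystem is a nilmanifold in which the orbit is equidistributed \cite{Lei05}. Applying this to a product of nilsystems, we find an equidistributed orbit $(g^nz)$ in a nilmanifold $Z$, and continuous maps $F_\eta\colon Z\to\C$ and $\theta_j\colon Z\to\T$, such that
\[
\psi_\eta(n)=F_\eta(g^nz),\qquad q^{(j)}(n)\bmod1=\theta_j(g^nz).
\]
Each $\theta_j$ either has finite range or maps Haar measure to Lebesgue measure. In both cases $1_{[0,1/2)}\circ\theta_j$ and $1_{[1/2,1)}\circ\theta_j$ are continuous almost everywhere. As $1_{A_\eta}(n)$ is a product of such functions evaluated at $g^nz$, part (i) follows.

(ii) Let $\mathcal R$ be the set of bounded sequences $\beta$ such that, for every $\delta>0$, there are $\beta',\rho'\in\mathcal A$ with $|\beta-\beta'|\le\rho'$ and $\M(\rho')\le\delta$. This set is closed under sums, products and absolute values, and its members have a mean and satisfy \eqref{eq:same}. It contains $n\mapsto1_{[0,1/2)}(\{q^{(j)}(n)\})$. Indeed, in the periodic case this sequence lies in $\mathcal A$, and in the well distributed case we approximate $1_{[0,1/2)}$ from above and below by continuous functions on $\T$. Hence each $1_{A_\eta}$ lies in $\mathcal R$, and by Lemma \ref{lem:pieces} so does $\alpha$.

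Let $\psi$ be the $k$-step nilsequence provided by Theorem \ref{thm:KLMR}. Then $|\alpha-\psi|\in\mathcal R$. By \eqref{eq:same}, its averages along $\fl{a(n)}$ and $\fl{a(p_n)}$ converge to $\M(|\alpha-\psi|)\le\epsilon$, for every admissible $a$.
\end{proof}

The following example shows why the proof of Lemma \ref{lem:integers} does not extend to polynomials.

\begin{example}\label{ex}
Take $a(t)=t^2$ and $K=2$. For every step $L$, the points $x(n)=(n^2,\,2nL+L^2,\,2L^2)$ are zeros of $P(z)=(2z_1-z_2)^2-8z_0z_2$. Let $T(x,y)=(x,x+y)$ on $\T^2$ and $f(x,y)=e(y)$. Then $\int\overline f\cdot T^{P(z)}f\,d\mu$ is the indicator of the zero set of $P$. It has mean $0$ on $\Z^3$, yet it equals $1$ at every $x(n)$. So the conclusion of Theorem \ref{thm:rigid} fails for the distribution of $x(n)$, even if $L$ is chosen at random.
\end{example}

\section{Open questions}\label{sec:open}

Two problems remain beyond the reach of our method. The first is what is left of \cite[Question 1]{KLMR} and \cite[Conjecture 3]{FK}, stated here for the exact decomposition.

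\begin{question}
Let $\alpha$ and $\phi$ be as in Theorem \ref{thm:main}, and let $q\in\R[t]$ have degree at least two and positive leading coefficient. Does \eqref{eq:sparse} hold for $r_n=\fl{q(n)}$ and for $r_n=\fl{q(p_n)}$?
\end{question}

The second concerns functions such as $\sqrt2\,t^2+t$, which violate \eqref{eq:away} although rotations present no obstruction to the limit formula. Frantzikinakis and Kuca \cite{FK} answered it positively for weak limits of $T_1^nf_1\cdot T_2^nf_2$, and expect the same for more transformations.

\begin{question}
Does Theorem \ref{thm:limit} remain true if \eqref{eq:away} is assumed only when $q$ is a real multiple of a polynomial with integer coefficients?
\end{question}

\end{document}
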